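\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sq}{\subseteq}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Rp}{\widehat{R_\fp}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\add}{add}
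\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Koszul approach to local cohomology for rings with \\ complete local finite $F$-representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a ring with complete local finite $F$-representation type. By building a theory of unit $F$-modules over $R$, Quinlan-Gallego proved that every iterated local cohomology module of $R$ has finitely many associated primes, and that $H^n_I(R/gR)$ has closed support for every nonzerodivisor $g$. We give a short proof of both statements that uses only Koszul cohomology and restriction of scalars along Frobenius. In an independent last section we also obtain the basic theorem on these unit modules without Frobenius descent.
\end{abstract}

\section{Introduction}

Let $I$ be an ideal in a commutative Noetherian ring $R$. Although $H^n_I(R)$ is rarely a finitely generated module, one can hope that it shares two features of such modules:
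\begin{enumerate}[(1)]
\item its associated primes form a finite set;
\item its support is Zariski closed.
\end{enumerate}

Property (1) implies (2). It holds for regular rings of positive characteristic \cite{HS93}, regular local rings of equal characteristic zero \cite{Lyu93}, and smooth $\mathbb Z$-algebras \cite{BBLSZ}. It fails for some singular rings \cite{Sin00} \cite{Kat02} \cite{SS04} and, by recent work of Ma, for some ramified regular local rings \cite{Ma26}. Bhatt and Ma have shown that (2) can fail as well, even for normal domains of positive characteristic \cite{BM26}.

For a regular ring $R$ of characteristic $p>0$, the theory of $F$-modules yields two further statements:
\begin{enumerate}[(a)]
\item the set $\Ass_R \big(H^{n_1}_{I_1}\circ\cdots\circ H^{n_s}_{I_s}(R)\big)$ is finite for all ideals $I_j$ and integers $n_j \geq 0$ \cite{Lyu97};
\item the set $\Supp_R H^n_I(R/gR)$ is closed for every nonzerodivisor $g$ \cite{HNB17} \cite{KZ18}.
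\end{enumerate}
Property (1) persists for rings with finite $F$-representation type (FFRT) \cite{TT08} \cite{HNB17} \cite{DQ20}. Quinlan-Gallego \cite{QG23} extended (a) and (b) to the larger class of rings with complete local FFRT (CL-FFRT; see Definition \ref{def-ffrt}). That proof, the only one we know in this generality, establishes Morita equivalences between rings of differential operators. It then develops unit modules and their roots over a noncommutative ring $\mathcal D^{(0)}\langle\Phi\rangle$, and finishes with the ascending chain condition for those modules.

In this paper we prove (a) and (b) for rings with CL-FFRT without any of these constructions. Raise the generators of all the ideals $I_1,\dots,I_s$ to the \emph{same} power $p^e$, and form iterated Koszul cohomology. The direct limit over $e$ is the iterated local cohomology module. Up to restriction of scalars, the $e$-th term is the value at $F^e_*R$ of an additive functor that does not depend on $e$. So it is enough to control the direct summands of the modules $F^e_*R$, which is what the hypothesis does.

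Section \ref{scn-background} fixes notation. In Section \ref{scn-ffrt} we find one finitely generated module $G$ such that each $F^e_*R$ is a summand of a finite direct sum of copies of $G$. In Section \ref{scn-lc} we deduce the two main results.

\begin{theorem*}[Thm. \ref{thm-ass}]
Assume that $R$ has {\upshape CL-FFRT}. For any ideals $I_1,\dots,I_s$, with finite generating sequences $\ul f_1,\dots,\ul f_s$, and any integers $n_1,\dots,n_s\geq0$, we have
$$\Ass_R\big(H^{n_1}_{I_1}\circ\cdots\circ H^{n_s}_{I_s}(R)\big)\ \sq\ \Ass_R H^{n_1}\big(\ul f_1;\ \cdots\ H^{n_s}(\ul f_s;G)\cdots\big).$$
In particular, the set on the left is finite.
\end{theorem*}

\begin{theorem*}[Thm. \ref{thm-supp}]
Assume that $R$ has {\upshape CL-FFRT} and that $g\in R$ is a nonzerodivisor. Then $\Supp_R H^n_I(R/gR)$ is closed for every ideal $I$ and every $n\geq0$.
\end{theorem*}

The proofs are complete at the end of Section \ref{scn-lc}. Since the category of finitely generated unit $\mathcal D^{(0)}\langle\Phi\rangle$-modules is of interest in itself, Section \ref{scn-unit} gives a brief proof of the remaining theorem in the introduction of \cite{QG23}, which describes that category (Theorem \ref{thm-unit}). We neither use nor reprove the Frobenius descent theorem of \cite{QG23}.

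\begin{remark}
The closest earlier arguments are those for $s=1$ and rings with FFRT \cite{TT08} \cite{HNB17} \cite{DQ20}. The idea of taking a direct limit along Frobenius powers and then decomposing $F^e_*R$ is already in the proof of Takagi and Takahashi \cite[Thm. 3.2]{TT08}. Koszul cohomology is used to bound associated primes in \cite{BBLSZ}, and that work is extended to iterated local cohomology, by means of $F$-modules and $D$-modules, in \cite[\S3]{HNPW}. The compactness argument of Section \ref{scn-ffrt} is a variant of the one in \cite[\S3.2]{QG23}. In (b), the reduction to the cokernel of multiplication by $g$, and the use of $p$-power exponents of $g$, follow \cite{HNB17} \cite{KZ18} \cite{QG23}. What we add is that the direct limit method, applied to the two functors $K_0$ and $C_0$ of Section \ref{scn-lc}, gives all of (a) and (b) with no module structure beyond that over $R$.
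\end{remark}

\section{Background} \label{scn-background}

Throughout, $R$ is a commutative Noetherian ring of prime characteristic $p$. We use freely that a finitely generated $R$-module has finitely many associated primes, and that the support of any $R$-module is the union of the sets $V(\fp)$ over its associated primes $\fp$.

\subsection{The Frobenius endomorphism}

For an $R$-module $M$, we write $F^e_*M$ for the abelian group $M$ on which $r\in R$ acts as $r^{p^e}$. The functor $F^e_*$ is exact. The ring $R$ is \emph{$F$-finite} if $F_*R$, and hence every $F^e_*R$, is finitely generated. In that case
\begin{equation} \label{eq-completion}
\Rp\otimes_R F^e_*R\cong F^e_*\Rp \qquad\text{for every prime } \fp,
\end{equation}
because $F^e_*$ commutes with localization and the powers of $\fp^{[p^e]}$ are cofinal with those of $\fp$.

\begin{lemma}[cf. {\cite[Lemma 3.1]{TT08}}] \label{lem-ass}
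For every direct system $(M_e)_{e \geq 0}$ and every module $M$ we have
$$\Ass_R\big(\varinjlim M_e\big)\sq\bigcup_e\Ass_R M_e \qquad\text{and}\qquad \Ass_R M\sq\Ass_R F^e_*M.$$
\end{lemma}
\begin{proof}
Suppose the prime $\fp$ is the annihilator of $u\in\varinjlim M_e$. As $\fp$ is finitely generated, $u$ has a preimage in some $M_e$ that is killed by $\fp$. The annihilator of this preimage also kills $u$, so it equals $\fp$. Next, if $\fp$ is the annihilator of $u\in M$, then the annihilator of $u$ in $F^e_*M$ is $\{r \mid r^{p^e}\in\fp\}=\fp$.
\end{proof}

\subsection{Koszul cohomology} \label{subscn-koszul}

Let $\ul f=f_1,\dots,f_m$ generate an ideal $I$. For $t\geq1$, let $H^n(\ul f^{t};M)$ be the cohomology of the Koszul complex $M\otimes_R\bigotimes_j(R\xrightarrow{f_j^t}R)$. The functor $H^n(\ul f^t;-)$ is additive, commutes with direct limits, and preserves finite generation. For $t\leq t'$ there is a transition map of Koszul complexes, given on the $j$-th factor by the identity in degree $0$ and by $f_j^{t'-t}$ in degree $1$. The direct limit is the \v Cech complex, so that, naturally in an arbitrary module $M$,
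\begin{equation} \label{eq-koszul}
H^n_I(M)=\varinjlim_e H^n(\ul f^{p^e};M).
\end{equation}

\section{Finite $F$-representation type} \label{scn-ffrt}

\begin{definition} \label{def-ffrt}
A complete local $F$-finite ring $S$ has \emph{FFRT} if, up to isomorphism, only finitely many indecomposable modules occur as direct summands of the modules $F^e_*S$, $e\geq0$ \cite{SVdB97}. An $F$-finite ring $R$ has \emph{CL-FFRT} if $\Rp$ has FFRT for every prime $\fp$ \cite{QG23}.
\end{definition}

For a module $G$, let $\add(G)$ be the class of modules isomorphic to a direct summand of $G^{\oplus m}$ for some $m$. An additive functor $T$ carries $\add(G)$ into $\add(T(G))$.

\begin{lemma} \label{lem-open}
Let $N$ and $G$ be finitely generated $R$-modules. The set
$$U(N,G):=\big\{\fp\in\Spec(R) \ \big|\ \Rp\otimes_RN\in\add(\Rp\otimes_RG)\big\}$$
is open, and it equals $\Spec(R)$ if and only if $N\in\add(G)$.
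\end{lemma}
\begin{proof}
Let $Q$ be the cokernel of the composition map $\Hom_R(G,N)\otimes_R\Hom_R(N,G)\to\End_R(N)$. The image of this map is an ideal, and it contains $\id_N$ exactly when $\id_N$ factors through some $G^{\oplus m}$. Thus $N\in\add(G)$ if and only if $Q=0$. The module $Q$ is finitely generated and its formation commutes with flat base change, so $U(N,G)$ is the complement of the closed set $\Supp_R Q$.
\end{proof}

\begin{proposition} \label{prop-G}
If $R$ has {\upshape CL-FFRT}, then there is a finitely generated $R$-module $G$ with $F^e_*R\in\add(G)$ for all $e\geq0$.
\end{proposition}
\begin{proof}
Put $G_n:=\bigoplus_{e=0}^nF^e_*R$. If $F^{n+1}_*R\in\add(G_n)$, then $F_*G_n\in\add(G_n)$. In that case $\add(G_n)$ is stable under $F_*$, so it contains every $F^e_*R$. By \eqref{eq-completion} the same reasoning applies over each $\Rp$. Hence the open set $U_n:=U(F^{n+1}_*R,G_n)$ consists of the primes $\fp$ for which $\add(\Rp\otimes_RG_n)$ contains every $F^e_*\Rp$.

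It follows that $U_n\sq U_{n+1}$. Every prime $\fp$ lies in some $U_n$, because the finitely many indecomposable summands of the modules $F^e_*\Rp$ all occur for $e\leq n$ once $n$ is large. By quasicompactness $U_n=\Spec(R)$ for some $n$, and Lemma \ref{lem-open} lets us take $G=G_n$.
\end{proof}

\begin{corollary} \label{cor-key}
Let $R$ have {\upshape CL-FFRT}, and let $G$ be as above. Let $T$ be an additive functor from $R$-modules to $R$-modules that preserves finite generation. If $N_0,N_1,\dots$ are modules with $F^e_*N_e\cong T(F^e_*R)$, then $\bigcup_e\Ass_RN_e$ is contained in the finite set $\Ass_RT(G)$.
\end{corollary}
\begin{proof}
Since $T(F^e_*R)\in\add(T(G))$, Lemma \ref{lem-ass} gives $\Ass_RN_e\sq\Ass_RT(F^e_*R)\sq\Ass_RT(G)$.
\end{proof}

\section{Applications to local cohomology} \label{scn-lc}

\begin{setup} \label{setup-lc}
Fix ideals $I_1,\dots,I_s\sq R$, finite generating sequences $\ul f_1,\dots,\ul f_s$ for them, and integers $n_1,\dots,n_s\geq0$. Define functors
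$$H:=H^{n_1}_{I_1}\circ\cdots\circ H^{n_s}_{I_s}, \qquad K_e:=H^{n_1}(\ul f_1^{p^e};-)\circ\cdots\circ H^{n_s}(\ul f_s^{p^e};-) \quad (e\geq0).$$
Each $K_e$ is additive and preserves finite generation. The transition maps of Subsection \ref{subscn-koszul} make $(K_e)_{e \geq 0}$ a direct system.
\end{setup}

\begin{lemma} \label{lem-diagonal}
Let $M$ be an $R$-module.
\begin{enumerate}[\upshape(i)]
\item We have $H(M)=\varinjlim_eK_e(M)$, naturally in $M$.
\item The natural map $K_0(F^e_*M)\to H(F^e_*M)$ is obtained by applying $F^e_*$ to the natural map $K_e(M)\to H(M)$. In particular, $K_0(F^e_*M)=F^e_*K_e(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \eqref{eq-koszul} $s$ times. Since Koszul cohomology commutes with direct limits, we get
$$H(M)=\varinjlim_{(e_1,\dots,e_s)\in\mathbb N^s}H^{n_1}\big(\ul f_1^{p^{e_1}};\ \cdots\ H^{n_s}(\ul f_s^{p^{e_s}};M)\cdots\big).$$
The diagonal is cofinal in $\mathbb N^s$, which proves (i).

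Multiplication by $r$ on $F^e_*M$ is multiplication by $r^{p^e}$ on $M$. So, for any sequence $\ul f$, the Koszul complex of $\ul f^{p^d}$ on $F^e_*M$ is $F^e_*$ of the Koszul complex of $\ul f^{p^{d+e}}$ on $M$, and the transition maps agree too. Using this $s$ times gives $K_d(F^e_*M)=F^e_*K_{d+e}(M)$ as direct systems indexed by $d$. Statement (ii) compares the maps from the terms $d=0$ to the limits.
\end{proof}

\begin{theorem} \label{thm-ass}
Let $R$ have {\upshape CL-FFRT}, let $G$ be as in Proposition \ref{prop-G}, and keep Setup \ref{setup-lc}. Then $\Ass_RH(R)$ is contained in the finite set $\Ass_RK_0(G)$.
\end{theorem}
\begin{proof}
Lemmas \ref{lem-diagonal}(i) and \ref{lem-ass} give $\Ass_RH(R)\sq\bigcup_e\Ass_RK_e(R)$. By Lemma \ref{lem-diagonal}(ii), Corollary \ref{cor-key} applies with $T=K_0$ and $N_e=K_e(R)$.
\end{proof}

For the statement on supports we apply the same corollary to a quotient of $K_0$.

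\begin{proposition} \label{prop-coker}
Let $R$ have {\upshape CL-FFRT}, and keep Setup \ref{setup-lc}. For every $g\in R$, the module $H(R)/gH(R)$ has closed support.
\end{proposition}
\begin{proof}
For a module $M$, let $C_e(M)$ be the image of the natural map
$$K_e(M)\longrightarrow H(M)/g^{p^e}H(M).$$
The functor $C_0$ is additive and preserves finite generation, and Lemma \ref{lem-diagonal}(ii) gives $C_0(F^e_*R)=F^e_*C_e(R)$. By Corollary \ref{cor-key} the set $\bigcup_e\Ass_RC_e(R)$ is finite, so $Z:=\bigcup_e\Supp_RC_e(R)$ is closed.

We check that $Z$ is the support of $H(R)/gH(R)$. If $H(R)_\fp=gH(R)_\fp$, then $H(R)_\fp=g^{p^e}H(R)_\fp$ for all $e$, so $\fp\notin Z$. Conversely, if $\fp\notin Z$, then the image of each $K_e(R)_\fp$ in $H(R)_\fp$ lies in $g^{p^e}H(R)_\fp\sq gH(R)_\fp$. These images exhaust $H(R)_\fp$, so $H(R)_\fp=gH(R)_\fp$.
\end{proof}

\begin{theorem} \label{thm-supp}
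Let $R$ have {\upshape CL-FFRT}, and let $g\in R$ be a nonzerodivisor. Then $\Supp_RH^n_I(R/gR)$ is closed for every ideal $I$ and every $n\geq0$.
\end{theorem}
\begin{proof}
The long exact sequence attached to $0\to R\xrightarrow{g}R\to R/gR\to0$ gives an exact sequence
$$0\longrightarrow H^n_I(R)/gH^n_I(R)\longrightarrow H^n_I(R/gR)\longrightarrow N\longrightarrow0$$
with $N\sq H^{n+1}_I(R)$. The first module has closed support by Proposition \ref{prop-coker}. So does $N$, because $\Ass_RN$ is finite by Theorem \ref{thm-ass}. The support of the middle module is the union of these two sets.
\end{proof}

\section{Unit $F$-modules} \label{scn-unit}

This section is independent of Section \ref{scn-lc}. The definitions are those of \cite{QG23}. The use of roots goes back to Lyubeznik \cite{Lyu97} (see also \cite{Bli01}) and was adapted to this setting in \cite[\S5]{QG23}. Our only change is to replace the Morita theory used there by the flatness of one module.

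Let $R$ have CL-FFRT. For $a\geq0$ and $b>0$, let $V_{a,b}$ be the set of primes $\fp$ with $\add(F^a_*\Rp)=\add(F^{a+b}_*\Rp)$; equivalently, these two modules have the same indecomposable summands. The sets $V_{a,b}$ are open by Lemma \ref{lem-open}, and they cover $\Spec(R)$ by the pigeonhole principle. Applying powers of $F_*$ shows that $V_{a,b}\sq V_{a',b'}$ whenever $a\leq a'$ and $b\mid b'$. Hence one of them is all of $\Spec(R)$.

\begin{setup} \label{setup-unit}
Fix any $a,b$ with $V_{a,b}=\Spec(R)$. Put $q:=p^b$, $X:=F^a_*R$ and $Y:=F^{a+b}_*R$, so that $Y\in\add(X)$ by Lemma \ref{lem-open}. Let $P_e:=\Hom_R(X,F^{a+eb}_*R)$, viewed as the set of additive maps $\phi\colon R\to R$ such that
\begin{equation} \label{eq-commute}
\phi\circ r^{p^a}=r^{p^aq^e}\circ\phi \qquad\text{for all } r\in R.
\end{equation}
Composition makes $\Lambda:=\bigoplus_{e\geq0}P_e$ a graded ring, denoted $\mathcal D^{(0)}\langle\Phi\rangle$ in \cite{QG23}. Write $A:=P_0$, a ring containing $R$, and $P:=P_1$. A left $\Lambda$-module $M$ is \emph{unit} if the action map $P\otimes_AM\to M$ is bijective.
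\end{setup}

\begin{lemma} \label{lem-P}
Each $P_e$ is a Noetherian left $A$-module, $P$ is a flat right $A$-module, and $P_{e+1}=PP_e$.
\end{lemma}
\begin{proof}
The module $P_e$ is finitely generated over $R$, where $r$ acts as left multiplication by $r^{p^aq^e}\in A$. This gives the first claim. Since $Y\in\add(X)$, the right $A$-module $P=\Hom_R(X,Y)$ is a summand of some $A^{\oplus m}$, hence flat. Finally, write $\id_Y=\sum_i\beta_i\alpha_i$ with $\alpha_i\in\Hom_R(Y,X)$ and $\beta_i\in P$. If $\phi\in P_{e+1}$, then $\alpha_i\phi$ satisfies \eqref{eq-commute}, so $\phi=\sum_i\beta_i(\alpha_i\phi)\in PP_e$.
\end{proof}

\begin{lemma} \label{lem-root}
A finitely generated unit $\Lambda$-module $M$ has a Noetherian $A$-submodule $L$ such that $M$ is the increasing union of the $P_eL$. Moreover, $N=\Lambda(N\cap L)$ for every unit submodule $N\sq M$.
\end{lemma}
\begin{proof}
Let $L'$ be the $A$-span of finitely many generators of $M$. Since $M=PM=\sum_{e\geq1}P_eL'$, we have $L'\sq\sum_{e=1}^kP_eL'$ for some $k \geq 1$. Then $L:=\sum_{e=0}^{k-1}P_eL'$ is Noetherian over $A$, generates $M$, and satisfies $L\sq PL$. This proves the first claim.

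As $P$ is flat and $M$ is unit, $P(B\cap B')=PB\cap PB'$ for all $A$-submodules $B,B'\sq M$. Since $PN=N$, induction gives $P_e(N\cap L)=N\cap P_eL$. Now take the union over $e$.
\end{proof}

\begin{theorem} \label{thm-unit}
In Setup \ref{setup-unit} the following hold.
\begin{enumerate}[\upshape(i)]
\item Kernels, cokernels and extensions of finitely generated unit $\Lambda$-modules are finitely generated unit. In such a module, every ascending chain of unit submodules stabilizes.
\item With $\Lambda$ acting by evaluation, $R$ is finitely generated unit.
\item If $M$ is finitely generated unit, then so is $M[1/f]$ for every $f\in R$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The functor $P\otimes_A-$ is exact, so by the five lemma the unit property passes to kernels, cokernels and extensions. Finite generation passes to cokernels and extensions. By Lemma \ref{lem-root}, a unit submodule $N \sq M$ is generated by its intersection with the Noetherian $A$-module $L$. This gives finite generation of kernels, and also the chain condition.

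(ii) The element $1$ generates $R$. The action map is the evaluation map $\Hom_R(X,Y)\otimes_AX\to Y$. This map is natural in $Y$ and is bijective when $Y$ is replaced by $X$, so it is bijective for every module in $\add(X)$.

(iii) Put $z:=f^{p^a}$. By \eqref{eq-commute}, $\phi z=z^{q^e}\phi$ for $\phi\in P_e$; in particular $z$ is central in $A$. Therefore the rule
$$\phi\cdot(z^{-k}u):=z^{-kq^e}(\phi u) \qquad (\phi\in P_e,\ u\in M)$$
is well defined. It is the only extension of the $R$-module structure of $M[1/f]$ for which $M\to M[1/f]$ is $\Lambda$-linear.

As an $A$-module, $M[1/f]$ is the direct limit of $M\xrightarrow{z}M\xrightarrow{z}\cdots$. Under $P\otimes_AM\cong M$, the map $\id\otimes z$ becomes $z^q$. Hence $P\otimes_AM[1/f]$ is the direct limit of $M\xrightarrow{z^q}M\xrightarrow{z^q}\cdots$, which is $M[1/f]$. This identification sends $\phi\otimes z^{-k}u$ to $z^{-kq}(\phi u)$, so it is the action map, and $M[1/f]$ is unit. Lastly, with $L$ as in Lemma \ref{lem-root}, the submodules $P_e(z^{-1}L)=z^{-q^e}P_eL$ exhaust $M[1/f]$. Thus the finitely generated $A$-module $z^{-1}L$ generates $M[1/f]$ over $\Lambda$.
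\end{proof}

\end{document}
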